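\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\f}{\mathbf f}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bfseries Intrinsic volumes and face numbers of random polytopes\\ beyond the beta distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ independent random points in $\R^d$. Kabluchko, Temesvari and Th\"ale found the expected intrinsic volumes and facet functionals of their convex hull for beta and beta$'$ distributed points. We extend the formula for the intrinsic volumes to every distribution with a finite mean. For arbitrary rotationally invariant distributions we compute the expected number of faces and the expected $T$-functional for faces of every dimension. If the points have a common rotationally invariant density, we also obtain all second moments of the intrinsic volumes. Finally, we prove that the expected face numbers increase when the norms of the points are brought closer together. Thus the sphere is extremal, a conjecture of Gusakova and Kabluchko holds, and the expected $f$-vector increases with $n$ for every rotationally invariant log-concave density.

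\medskip\noindent
\textbf{Keywords.} Beta polytope, convex hull, $f$-vector, intrinsic volumes, lift zonoid, rotationally invariant distribution, Sylvester's problem, variance.\\
\textbf{MSC 2020.} 52A22, 52B05, 60D05.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge2$ and $n\ge d+1$, and let $X_1,\dots,X_n$ be independent random points in $\R^d$. With square brackets for convex hulls, we study
\[
P_n=[X_1,\dots,X_n],\qquad S_n=[\pm X_1,\dots,\pm X_n],\qquad Q_n=[0,X_1,\dots,X_n].
\]
We seek formulae, valid for fixed $n$ and $d$, for
\begin{itemize}
\item[(a)] the intrinsic volumes $V_1,\dots,V_d$;
\item[(b)] the number $\f_k$ of $k$-faces and, more generally, Wieacker's functional
$T^{d,k}_{a,b}=\sum_\Delta\eta(\Delta)^a\Vol_k(\Delta)^b$, $a,b\ge0$.
The sum extends over the $k$-faces, and $\eta$ is the distance of the affine hull from $0$.
\end{itemize}

Exact results go back to Efron \cite{Ef} and Miles \cite{Mi}. Kabluchko, Temesvari and Th\"ale \cite{KTT} computed $\E V_k$ and $\E T^{d,d-1}_{a,b}$ for all three polytopes when the density is proportional to $(1-\|x\|^2)_+^\beta$ (beta case) or to $(1+\|x\|^2)^{-\beta}$ (beta$'$ case). The whole expected $f$-vector of $P_n$ in these cases was found in \cite{KTZ,Ka}. Moseeva \cite{Mo} and Kabluchko and Steigenberger \cite{KS} gave each point its own parameter $\beta_i$, and Kabluchko and Schange \cite{KSch} treated Gaussian points with unequal variances. The beta calculations rest on an independence property which characterizes these families \cite{RM}. For other rotationally invariant laws the literature concentrates on asymptotics; see \cite{Ca,Dw}. As pointed out in \cite{KS}, exact variances are unknown even for beta polytopes, apart from special cases such as simplices. Their order of magnitude is determined in \cite{FG}.

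The expected face numbers are known to increase with $n$ in the beta and beta$'$ cases \cite{KTZ}, following earlier work on facets \cite{BR,BG}. The same is known for uniform points in a convex body of dimension two \cite{DG} or three \cite{Ai}. In the last of these papers, Aiger expresses the expected volume through the lift zonoid of Koshevoy and Mosler \cite{KM}.

We take this idea from \cite{Ai} and show that it gives $\E V_k$ in all dimensions, for all three polytopes and for every law with a finite mean. For the functionals in (b) we need only rotational invariance. The reason is that expectations are multilinear in the laws of the points. A Gaussian formula with unequal variances therefore extends to all radial laws, once it has been written in multilinear form. We then compute second moments, with a result that appears to be new already for the ball and for Gaussian points. Our last theorem compares different radial laws. Its proof counts bistellar flips with the help of Newton's shell theorem. We do not obtain moments of order three or more, or variances of face numbers.

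Section \ref{sec:main} states the theorems and Section \ref{sec:special} applies them. Section \ref{sec:aux} prepares the proofs, which occupy Sections \ref{sec:vol}--\ref{sec:comp}.

\section{Main results}\label{sec:main}

We write $\kappa_d$ for the volume of the unit ball $\mathbb B^d$, put $\omega_d=d\kappa_d$, and let $x_+^\gamma=0$ for $x\le0$. A \emph{rotationally invariant} law is always assumed to have no atom at $0$. It then gives mass zero to every hyperplane, so our polytopes are almost surely simplicial. The first two coordinates of $X_i$ are $\xi_i$ and $\zeta_i$, and
\[
\rho_i=(\xi_i^2+\zeta_i^2)^{1/2},\qquad F_i(h)=\PP(\xi_i\le h),\qquad G_i(s)=\PP(\rho_i^2>s).
\]
We abbreviate $X_K=(X_i)_{i\in K}$.

\subsection{Expected volumes and intrinsic volumes}

Let $\varphi(x)$ be $x$, $|x|$ or $x_+$, according as we consider $P_n$, $S_n$ or $Q_n$. For an integrable random point $X$, let $q_u$ be the non-increasing quantile function of $\varphi(\ip Xu)$. For $0\le w\le1$, let $Z_w$ be the compact convex set with support function
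\begin{equation}\label{eq:Z}
h(Z_w,u)=\int_0^wq_u(s)\dd s=\inf_{t\in\R}\bigl\{wt+\E(\varphi(\ip Xu)-t)_+\bigr\}.
\end{equation}
The last expression shows that this function is sublinear. For $\varphi(x)=x$, the sets $Z_w$ are the sections of the lift zonoid of $X$.

\begin{theorem}\label{t:vol}
Let $X_1,\dots,X_n$ be independent copies of any random point $X$ with $\E\|X\|<\infty$. Then, for $1\le k\le d$,
\[
\E V_k(P_n)=(k+1)\binom n{k+1}\int_0^1(1-w)^{n-k-1}V_k(Z_w)\dd w.
\]
The same formula holds for $S_n$ and $Q_n$ with the corresponding $\varphi$.
\end{theorem}

The case of $P_n$ with $k=d=3$ and $X$ uniform in a convex body is \cite[Proposition 4.2]{Ai}.

\begin{corollary}\label{c:order}
Let $X_1,\dots,X_n$ be independent, integrable and rotationally invariant, with possibly different laws. Let $\xi_{(1)}\ge\dots\ge\xi_{(n)}$ be the decreasing rearrangement of $\varphi(\xi_1),\dots,\varphi(\xi_n)$. Then
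\[
\E V_k(P_n)=V_k(\mathbb B^d)\,\E[\xi_{(1)}\xi_{(2)}\cdots\xi_{(k)}],\qquad 1\le k\le d,
\]
and likewise for $S_n$ and $Q_n$.
\end{corollary}

\subsection{Expected face numbers and the $T$-functional}

Let $X_1,\dots,X_n$ be independent and rotationally invariant, with possibly different laws. Put
\[
W_j(s,y)=\frac12G_j(s+y^2)+\frac{\ii}{2\pi}\int_0^\infty\frac{G_j(s+(y-t)^2)-G_j(s+(y+t)^2)}t\dd t.
\]
Thus $\im W_j$ is the Hilbert transform of $\re W_j$ in the variable $y$. For $\emptyset\ne K\subseteq J\subsetneq\{1,\dots,n\}$ define
\begin{gather}
E_J(h)=\prod_{j\notin J}F_j(h),\qquad
\Omega_{K,J}(s,y)=\prod_{i\in K}G_i(s+y^2)\;\re\prod_{j\in J\setminus K}W_j(s,y),\notag\\
\Theta(K,J)=-\frac2\pi\int_\R\int_\R E_J(h)\,(\partial_s\Omega_{K,J})(h^2,y)\dd y\dd h.\label{eq:Theta}
\end{gather}
For $d\ge3$ this integral converges absolutely, by Lemma \ref{l:reg}. If $|J\setminus K|\le1$, polar coordinates turn it into
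\begin{equation}\label{eq:min}
\Theta(K,J)=2^{1-|J\setminus K|}\,\E\,E_J\Bigl(\cos\vartheta\cdot\min_{j\in J}\rho_j\Bigr),
\end{equation}
where $\vartheta$ is an independent uniform angle. For $d=2$ only this case is needed, and we take \eqref{eq:min} as the definition.

\begin{theorem}\label{t:face}
For $1\le|K|\le d$,
\begin{equation}\label{eq:face}
\PP([X_K]\text{ is a face of }P_n)=\sum_{\substack{J\supseteq K\\|J|\in\{d,d-2,\dots\}}}\Theta(K,J).
\end{equation}
Summation over $|K|=k+1$ gives $\E\f_k(P_n)$. Formula \eqref{eq:face} holds for $S_n$ with $E_J(h)=\prod_{j\notin J}(2F_j(h)-1)_+$, and summation then gives $2^{-k-1}\E\f_k(S_n)$.
\end{theorem}

The expected face numbers of $Q_n$ follow by adding a uniform point on a sphere whose radius tends to zero.

Put $G_{i,b}(s)=\E(\rho_i^2-s)_+^{b/2}/\Gamma(1+\frac b2)$. We write $\mathcal D^\alpha\Pi$ for the Weyl fractional derivative of a function $\Pi$, that is, for the measure $m$ on $(0,\infty)$ with $\Pi(s)=\Gamma(\alpha)^{-1}\int(t-s)_+^{\alpha-1}m(\mathrm dt)$ almost everywhere. Its existence is part of the next statement.

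\begin{theorem}\label{t:T}
Let $0\le k\le d-1$, $p=d-k$ and $a,b\ge0$, and suppose that $\E\|X_i\|^b<\infty$ for all $i$. Then, as an identity in $[0,\infty]$,
\[
\E T^{d,k}_{a,b}(P_n)=\frac{C_{p,b}}{(k!)^b}\sum_{|K|=k+1}\int_0^\infty s^{\frac{a+p}2-1}\pi_K(\sqrt s)\,\Bigl(\mathcal D^{\frac{p+b}2}\prod_{i\in K}G_{i,b}\Bigr)(\mathrm ds),
\]
where
\[
C_{p,b}=\frac1{\Gamma(p/2)}\prod_{j=p+1}^d\frac{\Gamma((j+b)/2)}{\Gamma(j/2)}.
\]
For $p=1$, $\pi_K(r)=E_K(r)+E_K(-r)$. For $p\ge2$, $\pi_K(r)$ is the right side of \eqref{eq:face} with $\prod_{i\in K}G_i(s)$ replaced by $(1-s/r^2)_+^{p/2-1}$. When $p=2$, this means that $r$ replaces $\min_{i\in K}\rho_i$ in \eqref{eq:min}. For $S_n$, use its function $E_J$ and multiply by $2^{k+1}$.
\end{theorem}

\subsection{Second moments of the intrinsic volumes}

Suppose that the points have a common rotationally invariant density and that $\E\|X_1\|^2<\infty$. Put
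\[
L(s)=\frac1{4\pi}\E(\rho_1^2-s)_+,
\]
so that $(\xi_1,\zeta_1)$ has density $z\mapsto4L''(\|z\|^2)$. For $z\in\R^2$ and $0<\theta<\pi$, let $u_1=(1,0)$ and $u_2=(\cos\theta,\sin\theta)$. Let $\Psi=\Psi(z,\theta)$ be the probability that $(\xi_1,\zeta_1)$ lies in the wedge
\[
\{x\in\R^2:\ip{x-z}{u_1}\le0,\ \ip{x-z}{u_2}\le0\}.
\]
Its boundary rays are $z+\R_+e_i$, with unit vectors $e_i\perp u_i$. For $i=1,2$ and $j=0,1,2$ put
\[
\mu_{ij}=4\int_0^\infty\tau^jL''(\|z+\tau e_i\|^2)\dd\tau,\qquad
\nu_i=-2\int_0^\infty L'(\|z+\tau e_i\|^2)\dd\tau.
\]
Given $k_1,k_2$ and $m$, let $r=d-m$ and $n_m=n-k_1-k_2+m$. Let $A_i$ and $B_i$ be the coefficients of $x^{k_i-m}$ in
\[
(1+\mu_{i2}x)(1+\nu_ix)^{r-1}\quad\text{and}\quad
\bigl(\mu_{i0}x+(\mu_{i0}\mu_{i2}-\mu_{i1}^2)x^2\bigr)(1+\nu_ix)^{r-2},
\]
respectively. With the power $L^m$ and its derivatives evaluated at $\|z\|^2$, set
\[
\Xi_m=4A_1A_2(L^m)''-2(r-1)(A_1B_2+A_2B_1)(L^m)'+(r^2-1)B_1B_2L^m.
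\]

\begin{theorem}\label{t:var}
Under these assumptions, for $1\le k_1,k_2\le d$,
\begin{align*}
\E[V_{k_1}(P_n)V_{k_2}(P_n)]
&=\frac{2(2\pi)^{d-1}d!}{k_1!\,k_2!\,\kappa_{d-k_1}\kappa_{d-k_2}}
\biggl(\sum_m\frac{n!\,\mathcal I_m}{m!\,n_m!\,(r-1)!\,(r+1)!}\\
&\qquad+\ind_{\{k_1=k_2=d\}}\,4\binom nd\int_{\R^2}z_1^2F_1(z_1)^{n-d}(L^d)''(\|z\|^2)\dd z\biggr),
\end{align*}
where $(k_1+k_2-n)_+\le m\le\min(k_1,k_2,d-1)$ and
\[
\mathcal I_m=\int_0^\pi\int_{\R^2}\ip z{u_1}\ip z{u_2}\,\Xi_m\,\Psi^{n_m}\sin^{r-1}\theta\dd z\dd\theta.
\]
\end{theorem}

Together with Theorem \ref{t:vol}, this gives the covariance matrix of $(V_1(P_n),\dots,V_d(P_n))$. The number of integrations depends on neither $n$ nor $d$.

\subsection{Comparison of radial distributions}

Fix $0\le k\le d-1$ and one of the three models. Let $\Phi_n(r_1,\dots,r_n)$ be the expected number of $k$-faces when $X_i$ is uniform on $r_i\Sph^{d-1}$.

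\begin{theorem}\label{t:comp}
\begin{itemize}
\item[(a)] Let $r_1\ge\dots\ge r_n>0$ and $r_1'\ge\dots\ge r_n'>0$. If $r_i/r_{i+1}\le r_i'/r_{i+1}'$ for all $i<n$, then
\[
\Phi_n(r_1,\dots,r_n)\ge\Phi_n(r_1',\dots,r_n').
\]
Except for the simplex $P_{d+1}$, the inequality is strict if the $r_i$ are distinct and at least one of the assumed ratio inequalities is strict.
\item[(b)] If $r_1>\dots>r_{n+1}>0$, then $\Phi_n(r_1,\dots,r_n)<\Phi_{n+1}(r_1,\dots,r_{n+1})$.
\end{itemize}
\end{theorem}

\section{Special cases}\label{sec:special}

\subsection{Beta and beta$'$ distributions}

For a rotationally invariant law and $\varphi(x)=x$, the set $Z_{1-F_1(h)}$ is a ball of radius $\E[\xi_1\ind_{\{\xi_1>h\}}]$. In the beta case, with $\gamma=\beta+d/2$, this radius is
\[
\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+\frac32)}(1-h^2)^{\gamma+1/2}.
\]
The substitution $w=1-F_1(h)$ in Theorem \ref{t:vol} then gives the formula for $\E\Vol_d(P_n)$ in \cite[Theorem 2.1]{KTT}. The other two polytopes and the beta$'$ case are handled in the same way.

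\begin{corollary}
Let $n\ge d+2$ and $0\le k\le d-1$. The expected number of $k$-faces of each of $P_n$, $S_n$, $Q_n$ is strictly decreasing in $\beta>-1$ in the beta case, and strictly increasing in $\beta>d/2$ in the beta$'$ case.
\end{corollary}

Since $P_{d+2}$ is a simplex with probability $d+2-\E\f_0(P_{d+2})$, the case $n=d+2$, $k=0$ proves the conjecture of Gusakova and Kabluchko \cite[Section 2.4]{GK}.

\begin{proof}
Let $Y,Y'$ be the squared norms for parameters $\beta<\beta'$ in the beta case, and $\beta>\beta'$ in the beta$'$ case. Let $g$ be the increasing map carrying the law of $Y$ to that of $Y'$. It is not linear, so by Theorem \ref{t:comp}(a) it suffices to show that $g(t)/t$ is non-decreasing. We use the usual sign-change argument; for the beta case compare \cite{AOW}.

The function $\delta(t)=\PP(Y\le t)-\PP(Y'\le ct)$ has the sign of $g(t)-ct$. In the beta case $g(t)\le t$, so only $0<c<1$ matters there. The ratio of the densities of $Y$ and $Y'/c$ is proportional to $(1-t)^\beta(1-ct)^{-\beta'}$, respectively $(1+t)^{-\beta}(1+ct)^{\beta'}$. Its logarithmic derivative has the sign of a decreasing affine function. Hence $\delta$ decreases, increases and decreases again, where some phases may be absent. It vanishes at $0$ and is non-negative at the right end of the support of $Y$. Once positive, it therefore stays non-negative, as required.
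\end{proof}

\subsection{The sphere and Sylvester's problem}

\begin{corollary}
Among independent rotationally invariant points, the expected face numbers of $P_n$, $S_n$ and $Q_n$ are maximal for uniform points on one sphere. Moreover,
\[
\PP(P_{d+2}\text{ is a simplex})\le2^{1-d},
\]
and this constant is optimal even for identically distributed points.
\end{corollary}

\begin{proof}
Condition on the norms and apply Theorem \ref{t:comp}(a). This proves the first claim, and bounds the probability by its limit as all ratios $r_i/r_{i+1}$ tend to infinity. In that limit the last two coefficients of the affine dependence of the points have opposite signs. The first $d$ signs are those in the linear dependence of $X_1,\dots,X_{d+1}$. The hull is a simplex exactly when these $d$ signs agree, which by symmetry has probability $2^{1-d}$. The limit is approached by $\|X_i\|=e^{MU_i}$, with $U_i$ uniform on $[0,1]$ and $M\to\infty$.
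\end{proof}

To illustrate Theorem \ref{t:face}, take $n$ uniform points on $\Sph^2$ and one more, forming $K$, on $r\Sph^2$ with $r<1$. For $|J|=3$ and $s<r^2$, formula \eqref{eq:W} below gives $\int\Omega_{K,J}\dd y=\frac\pi{16r}(r^2-s)(2-r^2-s)$. Hence, for $\|x\|=r$ and $F(h)=(1+h)/2$,
\[
\PP(x\notin P_n)=\frac1r\int_{-r}^r\Bigl(F^n+\binom n2F^{n-1}(1-F)\Bigr)\dd h.
\]
In particular $\PP(x\in P_4)=(1-\|x\|^2)^2/8$, which integrates to the known value $\E\Vol_3(P_4)=4\pi/105$.

\subsection{Log-concave distributions}

\begin{corollary}
Let the points be independent copies of a rotationally invariant $X$ for which $\tau\mapsto\PP(\|X\|>e^\tau)$ is continuous and log-concave. Then $\E\f_k(P_n)<\E\f_k(P_{n+1})$ for all $n\ge d+1$ and $0\le k\le d-1$. The same holds for $S_n$ and $Q_n$.
\end{corollary}

\begin{proof}
We can write $\log\|X\|=g(Y)$ with $Y$ standard exponential and $g$ concave and strictly increasing. An exponential sample of size $n+1$ consists of its minimum $Y_0$ and the values $Y_0+Y_i$, where $Y_1,\dots,Y_n$ is an independent exponential sample. By concavity, the gaps between the $g(Y_0+Y_i)$ are at most those between the $g(Y_i)$. Apply part (a) of Theorem \ref{t:comp}, and then part (b).
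\end{proof}

The hypothesis holds for every density $e^{-V(\|x\|)}$ with $V(e^\tau)$ convex. This covers all rotationally invariant log-concave densities and the beta$'$ densities. By gnomonic projection, it also covers uniform points in a spherical cap of any radius at most $\pi/2$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Integral geometry}

Let $H(u,h)=\{x:\ip xu=h\}$ and $D(x_I)=(|I|-1)!\Vol_{|I|-1}([x_I])$. Let $\Sph(x_I)$ be the sphere of unit vectors orthogonal to the affine hull of $x_I$. Integrals over submanifolds refer to Hausdorff measure.

We use the following standard form of the coarea formula. Let $\Upsilon:\mathcal X\times\mathcal W\to\R^q$ be a smooth map on a product of Riemannian manifolds, with partial Jacobians $J_x$ and $J_w$. If $g\ge0$ is measurable and vanishes at those zeros of $\Upsilon$ where $J_xJ_w=0$, then
\begin{equation}\label{eq:coarea}
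\int_{\mathcal X}\int_{\{w:\Upsilon=0\}}\frac g{J_w}\dd w\dd x=\int_{\mathcal W}\int_{\{x:\Upsilon=0\}}\frac g{J_x}\dd x\dd w.
\end{equation}
Indeed, for continuous $g$ with compact support in $\{J_xJ_w>0\}$, both sides equal $\lim_{\varepsilon\downarrow0}\varepsilon^{-q}\iint g\ind_{\{\Upsilon\in[0,\varepsilon]^q\}}$.

Apply this to the equations $\ip{x_j}u=h$, $j\in I$, with $w=(u,h)$. After $h$ is eliminated, their Jacobian in $u$ is $D(x_I)$. This gives the Blaschke--Petkantschin formula
\begin{equation}\label{eq:BP}
\int_{(\R^d)^I}\int_{\Sph(x_I)}g\dd u\dd x=\int_{\Sph^{d-1}}\int_\R\int_{H(u,h)^I}g\,D(x_I)\dd x\dd h\dd u.
\end{equation}
Now take two such systems, for sets $I_1,I_2$ with $m$ common elements. Each common point contributes $\sin\theta$ to $J_x$, where $\theta$ is the angle between $u_1$ and $u_2$. So, if $g$ vanishes for $u_1=\pm u_2$,
\begin{multline}\label{eq:BP2}
\int_{(\R^d)^{I_1\cup I_2}}\int_{\Sph(x_{I_1})\times\Sph(x_{I_2})}g\dd(u_1,u_2)\dd x\\
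=\int_{(\Sph^{d-1}\times\R)^2}\int\frac{g\,D(x_{I_1})D(x_{I_2})}{\sin^m\theta}\dd x\dd(u_1,h_1,u_2,h_2),
\end{multline}
where the inner integral on the right extends over $x_j\in H(u_i,h_i)$ for $j\in I_i$, $i=1,2$.

Next, let $\mu$ be a measure on a Euclidean space with finite mass $\mu_0>0$, barycentre $\bar x$, and finite matrices $\Sigma=\int xx^\top\mathrm d\mu$ and $C=\int(x-\bar x)(x-\bar x)^\top\mathrm d\mu$. Write $\mathsf e_k$ for the sum of the principal $k\times k$ minors. The Cauchy--Binet formula and expansion of the squared determinants give the classical identities
\begin{equation}\label{eq:det}
\int\det(\ip{x_i}{x_j})_{i,j\le k}\dd\mu^k=k!\,\mathsf e_k(\Sigma),\qquad
\int D(x_1,\dots,x_k)^2\dd\mu^k=k!\,\mu_0\,\mathsf e_{k-1}(C).
\end{equation}

Finally, McMullen's relations between internal and external angles \cite[Section 6.5]{SW} imply, for every proper face $\Delta$ of a $d$-polytope $P$,
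\begin{equation}\label{eq:angles}
2\sum_{\substack{\Delta'\supseteq\Delta\\\dim\Delta'\in\{d-1,d-3,\dots\}}}\alpha_{\rm int}(\Delta,\Delta')\,\alpha_{\rm ext}(\Delta',P)=1.
\end{equation}
Their use for counting faces follows \cite{AS,KTZ}.

\subsection{Gaussian simplices}

By \emph{Gaussian points} we mean independent points $Y_i\sim N(0,\lambda_i^{-1}\mathrm{Id})$ with arbitrary $\lambda_i>0$. The next lemma is essentially known; see \cite{Mi,KZ,KSch}.

\begin{lemma}\label{l:gauss}
Let $Y_J$ be Gaussian points in $\R^\ell$, where $m=|J|\le\ell+1$, and put $\Lambda=\sum_{j\in J}\lambda_j$.
\begin{itemize}
\item[(a)] The point $\bar Y=\Lambda^{-1}\sum\lambda_jY_j$ has law $N(0,\Lambda^{-1}\mathrm{Id})$ and is independent of the differences $Y_i-Y_j$.
\item[(b)] With independent chi-square variables, the pair $(D(Y_J)^2,\eta(Y_J)^2)$ has the law of
\[
\Bigl(\frac\Lambda{\prod\lambda_j}\,\chi^2_\ell\chi^2_{\ell-1}\cdots\chi^2_{\ell-m+2},\ \frac{\chi^2_{\ell-m+1}}\Lambda\Bigr).
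\]
\item[(c)] For $\emptyset\ne K\subseteq J$ and $c_j\sim N(0,\lambda_j)$,
\[
\E\,\alpha_{\rm int}([Y_K],[Y_J])=\sqrt{\frac\Lambda{2\pi}}\int_\R\prod_{i\in K}e^{-\lambda_iy^2/2}\prod_{j\in J\setminus K}\E[e^{\ii yc_j}\ind_{\{c_j>0\}}]\dd y.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by computing covariances. Give $\mathcal V=\{c\in\R^J:\sum c_j=0\}$ the squared norm $\sum c_j^2/\lambda_j$. In an orthonormal basis of $\mathcal V$, the map $c\mapsto\sum c_jY_j$ has a standard Gaussian matrix. The edges at one vertex of the standard simplex in $\R^J$ have Gram determinant $\Lambda/\prod\lambda_j$ in $\mathcal V$. Gram--Schmidt orthogonalization thus gives the law of $D^2$. Since $\eta$ is the length of the component of $\bar Y$ orthogonal to the differences, (b) follows from (a).

The tangent cone in (c) is the image of $\{c\in\mathcal V:c_j\ge0\text{ for }j\notin K\}$. The law of the map is invariant under orthogonal transformations of $\mathcal V$. So the preimage of a uniform direction in its range is a uniform direction in $\mathcal V$. The expected angle is therefore the probability that independent $c_j\sim N(0,\lambda_j)$, conditioned on $\sum c_j=0$, are positive for $j\notin K$. Fourier inversion at $0$ gives (c).
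\end{proof}

\subsection{From Gaussian points to arbitrary radii}

\begin{lemma}\label{l:transfer}
Let $g:(0,\infty)^n\to\R$ be continuous, with $|g|$ bounded by a polynomial. If $\E g(\|Y_1\|,\dots,\|Y_n\|)=0$ for all Gaussian points in $\R^d$, then $g=0$.
\end{lemma}

\begin{proof}
The Laplace transform of $g(\sqrt{s_1},\dots,\sqrt{s_n})\prod s_i^{d/2-1}$ vanishes on $(0,\infty)^n$.
\end{proof}

\begin{lemma}\label{l:reg}
For $d\ge3$ the integral \eqref{eq:Theta} converges absolutely. For $d\ge2$ and either choice of $E_J$, there is a bounded continuous function $g$, not depending on the laws, such that $\Theta(K,J)=\E g(\|X_1\|,\dots,\|X_n\|)$.
\end{lemma}

\begin{proof}
For $d=2$ this is clear from \eqref{eq:min}. Next, let $d=3$ and let $X_j$ be uniform on $t_j\Sph^2$. Then $G_j(s)=(1-s/t_j^2)_+^{1/2}$. As $\Omega_{K,J}$ is even in $y$, we may take $y>0$. With $a=(t_j^2-s)_+$, the Hilbert transform of the semicircle gives
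\begin{equation}\label{eq:W}
W_j(s,y)=\frac1{2t_j}\Bigl(\sqrt{(a-y^2)_+}+\ii y-\ii\sqrt{(y^2-a)_+}\Bigr).
\end{equation}
This function is absolutely continuous in $s$, and
\[
|W_j|\le\frac12,\qquad0\le\im W_j\le\frac12\min\Bigl(\frac y{t_j},\frac{t_j}y\Bigr),\qquad
|\partial_sW_j|=\frac{\ind_{\{s<t_j^2\}}}{4t_j\sqrt{|a-y^2|}}.
\]
Consider the term of $\partial_s\Omega_{K,J}$ in which the $j$th factor is differentiated, recalling that $G_j=2\re W_j$. It vanishes for $s>t_j^2$. Its absolute integral over $y^2\le2a$ is $O(1/t_j)$. For $y^2>2a$, the derivative $\partial_sW_j$ is purely imaginary and of size $O(1/(t_jy))$. The term is then bounded by a constant times $(t_jy)^{-1}\sum_l\im W_l$, whose integral is again $O(1/t_j)$. Integrating over $|h|<t_j$, we get
\begin{equation}\label{eq:bound}
\iint|(\partial_s\Omega_{K,J})(h^2,y)|\dd y\dd h\le C,
\end{equation}
with $C$ depending only on $|J|$.

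Moreover, $\Theta$ is continuous in $(t_1,\dots,t_n)$. Indeed, a factor from $K$ confines the integration to a disc, and the undifferentiated factors are bounded and continuous. The differentiated factor is a rescaling of a fixed locally integrable function of $(h,y)$, so it is continuous in $L^1_{\rm loc}$.

In general, for $d\ge3$, let $t_j$ be the norm of the first three coordinates of $X_j$. Then $F_j$, $G_j$ and $W_j$ are the averages over $t_j$ of the functions just considered. For $W_j$ this follows from Tonelli's theorem, since the integrand in its definition has constant sign. By independence, \eqref{eq:bound} and Fubini's theorem, averaging commutes with the products, the derivative and the integrals in \eqref{eq:Theta}. Finally, $t_j$ is $\|X_j\|$ times an independent factor with a fixed law, so dominated convergence gives the continuity of $g$.
\end{proof}

\section{Expected intrinsic volumes: Proof of Theorem \ref{t:vol}}\label{sec:vol}

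\begin{proof}[Proof of Theorem \ref{t:vol}]
By \eqref{eq:Z}, the construction of $Z_w$ commutes with orthogonal projections. By Kubota's formula it therefore suffices to treat $k=d$, in every dimension $d\ge1$.

Replace $X$ by $X\ind_{\{\|X\|\le1/\varepsilon\}}+\varepsilon N$, with an independent standard Gaussian $N$. As $\varepsilon\downarrow0$, the sets $Z_w$ converge uniformly in $w$, by \eqref{eq:Z}. The volumes of the polytopes converge and are dominated by a multiple of $\sum_{|I|=d}\prod_{i\in I}(\|X_i\|+\|N_i\|)$. So we may assume that $X$ has a smooth positive density $f$ with Gaussian decay.

Put $f^*(x)=f(x)+f(-x)$ for $S_n$, and $f^*=f$ otherwise. Put $\mathcal T=\R$ for $P_n$, and $\mathcal T=(0,\infty)$ otherwise. Let $M(u,h)$ be the integral of $f^*$ over $\{\ip xu>h\}$. Let $\mu_0=-\partial_hM$ and $C(u,h)$ be the mass and the centred moment matrix of $f^*$ on $H(u,h)$, the latter acting on $u^\perp$.

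The volume of a polytope is $1/d$ times the sum of the facet volumes multiplied by their signed support numbers. By \eqref{eq:BP} and \eqref{eq:det}, its expectation is
\[
\binom nd\int_{\Sph^{d-1}}\int_{\mathcal T}h\,(1-M(u,h))^{n-d}\mu_0\det C(u,h)\dd h\dd u.
\]
Substitute $w=M(u,h)$, that is, $h=q_u(w)$. For $Q_n$ we have $q_u(w)=0$ when $w\ge M(u,0)$. In all three cases we obtain
\begin{equation}\label{eq:volw}
\binom nd\int_0^1(1-w)^{n-d}\int_{\Sph^{d-1}}q_u(w)\det C(u,q_u(w))\dd u\dd w.
\end{equation}

On the open set $\{u:q_u(w)\in\mathcal T\}$, the value $h(Z_w,u)$ is the critical value in $t$ of $wt+\int(\ip xu-t)_+f^*(x)\dd x$. At a unit vector $u$, the Hessian of this function of $(u,t)$ is $\int_{H(u,t)}(x,-1)(x,-1)^\top f^*(x)\dd x$. The Hessian of $h(Z_w,\cdot)$ is its Schur complement, which is $C$. Thus $\det C$ is the density of the surface area measure of $Z_w$ on this open set. Outside it, $q_u(w)=0$.

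The function $\partial_wh(Z_w,u)=q_u(w)$ is jointly continuous for $0<w<1$. By Aleksandrov's variational formula \cite[Section 7.5]{Sch}, its integral against the surface area measure is $\frac{\mathrm d}{\mathrm dw}\Vol_d(Z_w)$. This identifies the inner integral in \eqref{eq:volw}. Since $Z_0=\{0\}$ and $n>d$, integration by parts finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:order}]
First let the laws be equal. Then $q=q_u$ is the same for all unit vectors, and $Z_w$ is a ball of radius $\int_0^wq$. Write $\varphi(\xi_i)=q(U_i)$ with independent uniform $U_i\in[0,1]$. The $(k+1)$st smallest $U_i$ has density $(k+1)\binom n{k+1}w^k(1-w)^{n-k-1}$. Given its value $w$, the $k$ smaller ones form a uniform sample from $[0,w]$. So the conditional mean of $\xi_{(1)}\cdots\xi_{(k)}$ is $(w^{-1}\int_0^wq)^k$, and Theorem \ref{t:vol} gives the claim.

For different laws $\mu_1,\dots,\mu_n$, apply this to the mixture $\sum p_i\mu_i$. Both sides are homogeneous polynomials of degree $n$ in the weights. Compare the coefficients of $p_1\cdots p_n$.
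\end{proof}

\section{Proof of Theorems \ref{t:face} and \ref{t:T}}

\begin{proof}[Proof of Theorem \ref{t:face}]
For fixed norms, the probability in \eqref{eq:face} is continuous in the norms, because the points are almost surely in general position. By Lemmas \ref{l:transfer} and \ref{l:reg}, it suffices to treat Gaussian points.

Let $\alpha_{\rm ext}([X_J],P_n)=0$ if $[X_J]$ is not a face. By \eqref{eq:angles},
\[
\ind_{\{[X_K]\text{ is a face}\}}=2\sum_{\substack{J\supseteq K\\|J|\in\{d,d-2,\dots\}}}\alpha_{\rm int}([X_K],[X_J])\,\alpha_{\rm ext}([X_J],P_n).
\]
The external angle is the probability that a uniform $u\in\Sph(X_J)$ is an outer normal of $P_n$ at $[X_J]$. Given $u$ and the differences within $X_J$, the common value $h=\ip{X_j}u$, $j\in J$, has law $N(0,1/\Lambda)$ by Lemma \ref{l:gauss}(a). Hence the conditional mean of the external angle is
\[
\sqrt{\frac\Lambda{2\pi}}\int_\R E_J(h)e^{-\Lambda h^2/2}\dd h.
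\]
We have $G_j(s+y^2)=e^{-\lambda_js/2}\,\E\cos(yc_j)$ with $c_j\sim N(0,\lambda_j)$. Therefore $W_j(s,y)=e^{-\lambda_js/2}\,\E[e^{\ii yc_j}\ind_{\{c_j>0\}}]$, and Lemma \ref{l:gauss}(c) yields
\[
2\,\E[\alpha_{\rm int}\alpha_{\rm ext}]=\frac\Lambda\pi\iint E_J(h)\,\Omega_{K,J}(h^2,y)\dd y\dd h.
\]
This equals $\Theta(K,J)$, since $\Lambda\Omega_{K,J}=-2\partial_s\Omega_{K,J}$.

For $S_n$, the vector $u$ is an outer normal at $[X_J]$ exactly when $|\ip{X_j}u|\le h$ for all $j\notin J$. This gives the modified function $E_J$. The proper faces containing $[X_K]$ are now indexed by $J$ together with a choice of sign for each $j\in J\setminus K$. Accordingly, for $S_n$ the sum in \eqref{eq:face} runs over these \emph{signed} sets, so that each $\Theta(K,J)$ is counted $2^{|J\setminus K|}$ times:
\begin{equation}\label{eq:faceS}
\PP([X_K]\text{ is a face of }S_n)=\sum_{\substack{J\supseteq K\\|J|\in\{d,d-2,\dots\}}}2^{|J\setminus K|}\,\Theta(K,J).
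\end{equation}
This is the form in which \eqref{eq:face} is to be read for $S_n$ in Theorems \ref{t:face} and \ref{t:T}. The signs on $K$ supply the remaining factor $2^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:T}]
Let $|K|=k+1$, $\alpha=(p+b)/2$, $D=D(X_K)$ and $\eta=\eta(X_K)$. We claim that, for almost every $s>0$,
\begin{equation}\label{eq:simplex}
\frac1{\Gamma(\alpha)}\E\bigl[D^b\eta^{2-p}(\eta^2-s)_+^{\alpha-1}\bigr]=C_{p,b}\prod_{i\in K}G_{i,b}(s).
\end{equation}
For Gaussian points both sides equal $C_{p,b}\prod_{i\in K}(2/\lambda_i)^{b/2}e^{-\lambda_is/2}$, by Lemma \ref{l:gauss}(b). Integrate \eqref{eq:simplex} against a non-negative continuous function with compact support in $(0,\infty)$. The left side becomes $\E[D^bg(\eta)]$, where $g$ is continuous and $g(\eta)\le C\eta^b$. Since $D\eta\le\prod_{i\in K}\|X_i\|$, for fixed norms both sides are continuous and polynomially bounded in the norms. Lemma \ref{l:transfer} and Tonelli's theorem prove the claim. It says that
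\[
\E[D^b\ind_{\{\eta^2\in\mathrm ds\}}]=C_{p,b}\,s^{p/2-1}\Bigl(\mathcal D^\alpha\prod_{i\in K}G_{i,b}\Bigr)(\mathrm ds).
\]

Condition on $X_K$ and project onto the $p$-dimensional space orthogonal to its affine hull. The simplex $[X_K]$ becomes a point of norm $\eta$. Almost surely, the simplex is a face exactly when this point is a vertex of the projected polytope. The other projected points are independent and rotationally invariant, with unchanged $F_j$ and, if $p\ge2$, unchanged $G_j$. For $p=1$ the conditional probability is $E_K(\eta)+E_K(-\eta)$. For $p\ge2$ we may replace the distinguished point by a uniform point on $\eta\Sph^{p-1}$, whose function $G$ is $(1-s/\eta^2)_+^{p/2-1}$. Theorem \ref{t:face} in $\R^p$, in the form \eqref{eq:faceS} for $S_n$, shows that the conditional probability is $\pi_K(\eta)$. Multiply by $\eta^a(D/k!)^b$, take expectations and sum over $K$.
\end{proof}

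\section{Second moments: Proof of Theorem \ref{t:var}}

Writing $V_k$ as the integral of the support function against the area measure of order $k-1$, see \cite[Sections 4.2 and 5.3]{Sch}, gives
\[
V_k(P_n)=\frac1{k!\,\kappa_{d-k}}\sum_{|I|=k}D(X_I)\int_{\Sph(X_I)}h\,\ind_{\{\ip{X_j}u\le h\text{ for all }j\}}\dd u,
\]
where $h=\ip{X_i}u$ for $i\in I$. Each summand is bounded by a multiple of $\prod_{i\in I}\|X_i\|$, so it is square integrable. Multiply the expressions for $k_1$ and $k_2$, and sort the pairs $(I_1,I_2)$ by $m=|I_1\cap I_2|$. There are $n!/(m!\,(k_1-m)!\,(k_2-m)!\,n_m!)$ pairs for each $m$.

\medskip\noindent\emph{The diagonal.} The terms with $m=d$ add up to $d^{-2}T^{d,d-1}_{2,2}(P_n)$. We have $G_{i,2}=4\pi L$, and $\mathcal D^{3/2}L^d$ has density $\pi^{-1/2}\int_\R(L^d)''(s+y^2)\dd y$. Theorem \ref{t:T} now gives the last term in the statement.

\medskip\noindent\emph{Reduction to a wedge.} Let $m<d$. Almost surely, the pairs $u_1=\pm u_2$ have measure zero, so \eqref{eq:BP2} applies. Rotate $u_1,u_2$ to the position used in the theorem. This produces the measure $\omega_d\omega_{d-1}\sin^{d-2}\theta\dd\theta$. Put $h_i=\ip z{u_i}$, so that $\mathrm dh_1\,\mathrm dh_2=\sin\theta\dd z$.

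The common points lie in $\{z\}\times\R^{d-2}$. The indicators confine the other points of $I_i$ to the half-hyperplane $(z+\R_+e_i)\times\R^{d-2}$. The remaining points contribute $\Psi^{n_m}$. Let $f$ be the density of $X_1$. Since $\omega_d\omega_{d-1}(d-2)!=2(2\pi)^{d-1}$, it remains to prove that the integral over these positions satisfies
\begin{equation}\label{eq:inner}
\int D(x_{I_1})^2D(x_{I_2})^2\prod_jf(x_j)\dd x=(k_1-m)!\,(k_2-m)!\,b_m\Xi_m,\qquad
b_m=\frac{(d-2)!\,d!}{(r-1)!\,(r+1)!}.
\end{equation}

The measure $f(z,y)\dd y$ on $\R^{d-2}$ is rotationally invariant. Integration by parts in $y_1$ gives, with $L$ evaluated at $\|z\|^2$,
\begin{equation}\label{eq:mom}
\int f\dd y=4L'',\qquad\int y_1^2f\dd y=-2L',\qquad\frac13\int y_1^4f\dd y=L.
\end{equation}
For $d=2$ only the first identity is needed. On the $i$th half-hyperplane, $\mu_{ij}$ is thus the integral of $\tau^jf$, and $\nu_i$ is that of $y_1^2f$.

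If $m=0$, the centred moment matrix on this half-hyperplane is $\operatorname{diag}(\mu_{i2}-\mu_{i1}^2/\mu_{i0},\nu_i,\dots,\nu_i)$. By \eqref{eq:det}, the left side of \eqref{eq:inner} is $k_1!\,k_2!\,B_1B_2$. This is the claim, because $b_0(d^2-1)=1$.

\medskip\noindent\emph{The points that are not shared.} Let $m\ge1$ and fix the common points. Let $D_0$ and $\eta_0$ be the values of $D$ and $\eta$ for their components in $\R^{d-2}$. Projection along their affine hull maps these components to one point $y'\in\R^{r-1}$ of norm $\eta_0$. Write $(\tau_j,y_j')$ for the images of the other points of $I_i$. Then $D(x_{I_i})^2$ is $D_0^2$ times the Gram determinant of the vectors $(\tau_j,y_j'-y')$. Their moment matrix is
\[
\Sigma=\begin{pmatrix}\mu_{i2}&-\mu_{i1}y'^\top\\-\mu_{i1}y'&\nu_i\mathrm{Id}+\mu_{i0}y'y'^\top\end{pmatrix},
\]
and
\[
\det(\mathrm{Id}+x\Sigma)=(1+\nu_ix)^{r-2}\bigl((1+\mu_{i2}x)(1+\nu_ix+\mu_{i0}\eta_0^2x)-\mu_{i1}^2\eta_0^2x^2\bigr).
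\]
For $r=1$ this holds with $\eta_0=0$. By \eqref{eq:det}, integration over these points gives $(k_i-m)!\,D_0^2(A_i+B_i\eta_0^2)$.

\medskip\noindent\emph{The shared points.} It remains to integrate $D_0^4$, $D_0^4\eta_0^2$ and $D_0^4\eta_0^4$. Since $D_0^2$ and $D_0^2\eta_0^2$ are Gram determinants, these are polynomials of degree at most four in each point. Their integrals against a product of rotationally invariant measures are therefore multilinear in the triples of moments on the left of \eqref{eq:mom}.

Gaussian points have the triples $(1,\lambda_j^{-1},\lambda_j^{-2})$, which span $\R^3$. For them, Lemma \ref{l:gauss}(b) with $\ell=d-2$ shows that the three integrals are $b_m\prod\lambda_j^{-2}$ times
\[
\Lambda^2,\qquad(r-1)\Lambda,\qquad r^2-1.
\]
Expanding the powers of $\Lambda=\sum\lambda_j$ identifies the three multilinear forms. We insert $(4L'',-2L',L)$ and use the Leibniz rule. The integrals become
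\[
4b_m(L^m)'',\qquad-2(r-1)b_m(L^m)',\qquad(r^2-1)b_mL^m.
\]
This proves \eqref{eq:inner}, and hence the theorem.\qed

\section{Comparison: Proof of Theorem \ref{t:comp}}\label{sec:comp}

Put $p=d-k$. Consider points $y_j\in\R^{d-1}$, $j\in J$, in general position, where $|J|=d+1$. They have an affine dependence $c$ with $|c_j|=D(y_{J\setminus\{j\}})$, unique up to sign. Define
\[
\sigma(c)=\binom{\#\{j:c_j>0\}}p-\binom{\#\{j:c_j<0\}}p.
\]
The products $c_j\sigma(c)$ do not depend on the choice of sign. We shall see that $\pm\sigma(c)$ is the change of $\f_k$ in a flip. The following lemma controls its weighted average.

\begin{lemma}\label{l:newton}
Let the $y_j$ be independent and uniform on centred spheres in $\R^{d-1}$ with distinct radii $t_j>0$. There are non-increasing functions $N_{jl}=N_{lj}$ such that
\[
\E[c_j\sigma(c)]=\sum_{l\ne j}\bigl(N_{jl}(t_l)-N_{jl}(t_j)\bigr),\qquad j\in J.
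\]
If $t_j$ is the smallest and $t_l$ the largest radius, then $N_{jl}(t_j)>N_{jl}(t_l)$.
\end{lemma}

\begin{proof}
Fix $j$ and put $D=D(y_{J\setminus\{j\}})$. Let $q(y)$ be the number of negative barycentric coordinates of $y$ with respect to the $d$ points $y_l$, $l\ne j$. Then
\[
c_j\sigma(c)=D\,\psi(q(y_j)),\qquad\psi(q)=\binom{q+1}p-\binom{d-q}p.
\]
Note that $\psi(d-1-q)=-\psi(q)$, and that
\[
\delta(q):=\psi(q+1)-\psi(q)=\binom{q+1}{p-1}+\binom{d-1-q}{p-1}\ge0,\qquad\delta(0)>0.
\]

For $l\ne j$, let $H_l$ be the hyperplane through the points $y_m$, $m\ne j,l$. Let $\nabla_l$ be the absolute determinant of these points, and let $e_l$ be the unit normal of $H_l$ pointing away from $0$. Let $\varepsilon_l$ be the sign of the $l$th barycentric coordinate of $0$. It is also the sign of $\ip{x-y_l}{e_l}$ for $x\in H_l$. Define
\[
\mathcal U_l(y)=\frac1{\omega_{d-1}}\int_{H_l}\delta(q(x))\frac{\ip{x-y}{e_l}}{\|x-y\|^{d-1}}\dd x,\qquad
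\mathcal N_l(t)=\frac1{\omega_{d-1}}\int_{H_l\cap\{\|x\|>t\}}\delta(q(x))\frac{\ip x{e_l}}{\|x\|^{d-1}}\dd x.
\]
The kernel is the signed element of solid angle, so both integrals converge absolutely. They depend only on the points $y_m$ with $m\ne j,l$. Hence $N_{jl}(t)=\E[\nabla_l\mathcal N_l(t)]$ is symmetric in $j,l$, and it is non-increasing in $t$.

Fix all points except $y_j$, and move $y_j$ radially to infinity. When it crosses $H_l$ at $x$, the value of $\psi(q)$ changes by $\varepsilon_l\delta(q(x))$. Averaging over its direction gives
\begin{equation}\label{eq:ray}
\E_{y_j}\psi(q(y_j))=\psi_\infty-\sum_{l\ne j}\varepsilon_l\mathcal N_l(t_j),
\end{equation}
where $\psi_\infty$ is the mean of $\psi(q)$ over the directions at infinity.

Fix $l$ and parametrize the pairs of opposite directions by $\pm(x-y_l)$, $x\in H_l$. At infinity in these two directions, $q$ equals $q(x)+1$ and $d-1-q(x)$. The two values of $\psi$ add up to $\delta(q(x))$. Thus $\psi_\infty=\varepsilon_l\,\mathcal U_l(y_l)$ for every $l\ne j$. The barycentric coordinates of $0$ sum to one, so $D=\sum_l\varepsilon_l\nabla_l$. Multiplying \eqref{eq:ray} by $D$, we obtain
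\[
\E_{y_j}[c_j\sigma(c)]=\sum_{l\ne j}\bigl(\nabla_l\,\mathcal U_l(y_l)-\varepsilon_lD\,\mathcal N_l(t_j)\bigr).
\]
Average the $l$th summand over $y_l$. Newton's shell theorem states that
\[
\E\frac{x-y_l}{\|x-y_l\|^{d-1}}=\frac x{\|x\|^{d-1}}\ind_{\{\|x\|>t_l\}},\qquad\|x\|\ne t_l.
\]
So the mean of $\mathcal U_l(y_l)$ is $\mathcal N_l(t_l)$. Also, $\varepsilon_lD$ is an affine function of $y_l$ with value $\nabla_l$ at $0$, so its mean is $\nabla_l$. This proves the identity. The argument includes $d=2$, where $H_l$ is a point and $\omega_1=2$.

If $t_j$ and $t_l$ are the extreme radii, the shell $\{t_j<\|x\|<t_l\}$ contains the vertices of $[y_m:m\ne j,l]$. It thus contains a part of this simplex of positive measure in $H_l$. There $\delta(q(x))=\delta(0)>0$, which gives the strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
(a) We exclude the trivial case $P_{d+1}$. The function $\Phi_n$ is continuous and invariant under a common scaling of the radii. It therefore suffices to take distinct radii and to change one ratio $r_i/r_{i+1}$. Put $v_j=\ind_{\{j>i\}}$ and
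\[
r_j(\tau)=r_je^{v_j\tau},\qquad X_j(\tau)=r_j(\tau)U_j,\qquad\tau\le0,
\]
with independent uniform $U_j\in\Sph^{d-1}$. We show that $\Phi_n(r(\tau))$ is strictly increasing in $\tau$.

\medskip\noindent\emph{The flips.} Almost surely any $d$ of the $U_j$ are linearly independent. Let $|J|=d+1$, and let $\sum_{j\in J}a_jX_j(0)=0$ be the linear dependence. The points $X_J(\tau)$ lie on a hyperplane exactly when $\sum a_je^{-v_j\tau}=0$. Almost surely $\sum a_j\ne0$, so this equation has at most one root, and that root is simple. The hyperplane does not contain $0$. Conditioning on $U_J$ shows that almost surely it contains no further point at that time. The same applies to tuples with signs.

Hence $\f_k$ changes only at finitely many times $\tau$, at which a supporting hyperplane $H(u,h)$ with outer normal $u$ contains exactly $d+1$ points. The resulting facet has simplicial boundary, and only the triangulation of its interior changes. Simultaneous changes at different facets therefore add up.

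Let $y_j$ be the projections of these points to $u^\perp$, and let $c$ be their affine dependence, continued to times $\tau'$ near $\tau$. The number $\sum c_j(\tau')\ip{X_j(\tau')}u$ has the sign of $(\tau'-\tau)h\sum v_jc_j$. When it is positive, the simplex on $\{j:c_j>0\}$ lies above the simplex on $\{j:c_j<0\}$ at their Radon point. A subset of $J$ then spans a face exactly when it does not contain $\{j:c_j<0\}$. There are $\binom{d+1}p-\binom{\#\{j:c_j>0\}}p$ such subsets of size $k+1$. When the number is negative, the signs exchange roles. The jump of $\f_k$ is thus
\[
-\sigma(c)\sgn\Bigl(h\sum_{j\in J}v_jc_j\Bigr).
\]

\noindent\emph{The mean of the jumps.} Apply \eqref{eq:coarea} to the equations $\ip{X_j(\tau)}u=h$, $j\in J$, with $x=U_J$ and $w=(\tau,u,h)$. The differential in $w$ has rows $(v_jh,y_j,-1)$, so $J_w=|h\sum v_jc_j|$. This is almost surely non-zero at every flip. The Jacobian $J_x$ vanishes only if $u=\pm U_j$ for some $j$. The tuples in general position with such a solution form a set of dimension at most $d+d(d-2)<(d+1)(d-1)$, which is negligible.

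For fixed $w$, the integral over $x$ has total mass $\prod_{j\in J}F_j'(h)$, where $F_j$ refers to the radius $r_j(\tau)$. After normalization, the $y_j$ are independent and uniform on spheres of radii $t_j=(r_j(\tau)^2-h^2)^{1/2}$. Treating positive and negative jumps separately, we find that $\Phi_n(r(\tau))$ is absolutely continuous. For $P_n$ its derivative is
\begin{equation}\label{eq:der}
\omega_d\sum_{|J|=d+1}\int_\R h\,E_J(h)\,R_J(h)\prod_{j\in J}F_j'(h)\dd h,\qquad
R_J(h)=-\sum_{j\in J}v_j\,\E[c_j\sigma(c)].
\end{equation}
For $Q_n$ the integral extends over $h>0$ only. For $S_n$ it also extends over $h>0$, with the modified $E_J$ and a factor $2^{d+1}$ for the signs.

By Lemma \ref{l:newton} and the symmetry of $N_{jl}$,
\[
R_J(h)=\sum_{\substack{j,l\in J\\l\le i<j}}\bigl(N_{jl}(t_j)-N_{jl}(t_l)\bigr)\ge0.
\]
This is strictly positive if $1,n\in J$ and $|h|<r_n(\tau)$, which settles $Q_n$ and $S_n$. For $P_n$, note that $R_J$ and $F_j'$ are even. Also $E_J(h)>E_J(-h)$ for $h>0$, since $n\ge d+2$. So \eqref{eq:der} is positive in this case too.

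\medskip
(b) By (a), it suffices to prove that
\begin{equation}\label{eq:add}
\Phi_n(r_1,\dots,r_n)\le\lim_{\varepsilon\downarrow0}\Phi_{n+1}(r_1,\dots,r_n,\varepsilon).
\end{equation}
For $S_n$ and $Q_n$ this follows from Fatou's lemma and the lower semicontinuity of $\f_k$ under Hausdorff convergence of polytopes \cite[Section 5.3]{Gr}. For $P_n$, general position turns \eqref{eq:add} into $\E\f_k(P_n)\le\E\f_k(Q_n)$. This is clear for $n=d+1$, since a simplex has the fewest $k$-faces.

For $n\ge d+2$, use the motion above with $i=n-1$. The derivative of $\E\f_k(Q_n)-\E\f_k(P_n)$ is minus the part of \eqref{eq:der} with $h<0$, and so it is non-negative. As $\tau\to-\infty$, both polytopes converge to $Q_{n-1}=[0,X_1,\dots,X_{n-1}]$. By general position, $\f_k(P_n)$ eventually equals $\f_k(Q_{n-1})$. By lower semicontinuity, $\liminf\f_k(Q_n)\ge\f_k(Q_{n-1})$. The difference of expectations therefore has a non-negative limit at $-\infty$. Hence it is non-negative at $\tau=0$.
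\end{proof}

\end{document}
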